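# Symmetry breaking in the nonlinear Schrödinger equation with a four-well potential: the complete bifurcation diagram and the stability of the vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all small stationary states of the two-dimensional nonlinear Schrödinger/Gross–Pitaevskii equation with a square-symmetric four-well potential, for weak tunneling and either sign of the nonlinearity. We prove that they form exactly twelve real branches and one vortex branch. The limiting bifurcation points and stability intervals are explicit algebraic numbers. The four-mode model alone does not give this result, because it has a whole circle of complex solutions and its vortex lies exactly on an instability threshold. We resolve both degeneracies in the continuum equation. For a harmonic trap combined with a square optical lattice, the vortex is shown to be spectrally stable. An exponentially small symmetric perturbation of the same trap makes it unstable.

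## I. Introduction

A Bose–Einstein condensate in a double-well trap is a basic setting for spontaneous symmetry breaking. Josephson oscillations and self-trapping have been observed in it [1], and the same nonlinear Schrödinger (NLS) equation describes light in coupled waveguides. The two-mode description of its stationary states has been justified rigorously [2,3]. Three wells in a row were analyzed in Ref. [4].

The two-dimensional analogue has four wells at the corners of a square. Wang *et al.* [5] studied it with a four-mode approximation and numerical continuation, for one set of parameters. They found twelve real branches and a vortex, and computed their stability. Sacchetti developed the semiclassical few-mode reduction [6] and examined the branches of the four-mode system that are connected to the ground state [7]. Explicit solutions of such small discrete systems go back to Ref. [8]. To our knowledge, neither the completeness of the diagram of Ref. [5] nor its stability assignments have been proved.

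The obstacle is that the four-mode system is degenerate. According to Ref. [5], its only complex solutions are vortices with phase steps $\pi/2$. In fact the simplified system used there has the family $(1,e^{i\varphi},-1,-e^{i\varphi})$ with arbitrary $\varphi$. These are the asymmetric vortices known from lattice models [9,10]. On lattices, their persistence has been studied by expansions in the coupling [10–12], and couplings beyond nearest neighbors are known to change the picture [13]. In the continuum, an approximation theorem cannot tell which members of the family survive, or whether further branches grow out of it. Nor can it decide the stability of the vortex, whose four-mode spectrum has a Jordan block at nonzero frequency.

Here we settle these questions for the continuum equation in the limit of weak tunneling. Theorem 1 proves that the thirteen branches are the only ones. Theorem 2 gives the stability of all real branches. Theorem 3 shows that the stability of the vortex is decided by terms absent from the nearest-neighbor model, and that both outcomes occur.

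Section II contains the model, its reduction, and the solution of the four-mode system. The theorems are stated and proved in Sec. III. Section IV summarizes the results and their limitations.

## II. The model and the Galerkin approximation

We consider
$$
i\partial_t u=(L-\mu)u+s|u|^2u,\qquad L=-\tfrac12\Delta+V(x,y),\tag{1}
$$
where $s=-1$ for attractive and $s=+1$ for repulsive interactions. Stationary states are time-independent solutions in the form domain of $L$, and $N=\int|u|^2$. An unlabeled norm is that of $L^2$.

The potential depends on a parameter $h\to0$. It is real, locally bounded, and invariant under the symmetries of the square. We make two assumptions, with constants independent of $h$.

**(H1)** The spectrum of $L$ below $\omega_0+g_0$, where $g_0>0$, consists of four eigenvalues $\omega_0<\omega_1=\omega_2<\omega_3$, and $V-\omega_0\ge-C$. The real orthonormal eigenfunctions $u_0,\dots,u_3$ have the symmetries of $1,x,y,xy$, with $u_2(x,y)=u_1(y,x)$.

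Let $\Phi_0=\frac12(u_0+u_1+u_2+u_3)$, and let $\Phi_j$, $j\in\mathbb Z_4$, be its rotation by $j\pi/2$. These functions are orthonormal. Put
$$
\tau=\tfrac14(\omega_3-\omega_0),\qquad \gamma=\omega_0-2\omega_1+\omega_3,\qquad A=\int\Phi_0^4 .
$$
Thus $\tau$ measures tunneling along a side of the square, and $\gamma$ measures tunneling along a diagonal.

**(H2)** As $h\to0$, we have $\tau\to0$, $\gamma/\tau\to0$, $\|\Phi_j\Phi_k\|\to0$ for $j\neq k$, and $A\ge c>0$.

The main example is
$$
V=W_h(x)+W_h(y),\qquad W_h(x)=h^{-1}W(\sqrt h\,x).\tag{2}
$$
Here $W\ge0$ is smooth and even, has exactly two zeros $\pm X_0$, both nondegenerate, and has a positive lower limit at infinity. The potential $\frac12\Omega^2r^2+V_0(\cos2kx+\cos2ky)$ of Ref. [5] has this form up to a constant, with $h=k^2$, when $\Omega$ and $V_0k^2>\Omega^2/4$ are held fixed.

We use the following facts about $-\frac12\partial_x^2+W_h$ [14,15]. Its two lowest eigenvalues have a common limit and stay separated from the rest of the spectrum. Their eigenfunctions $e$ and $o$ approach in $L^2$ the even and odd combinations of the two harmonic-oscillator ground states. Their splitting is
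$$
2\tau=e^{-(S+o(1))/h},\qquad S=\int_{-X_0}^{X_0}\sqrt{2W}.\tag{3}
$$
The $u_j$ are products of $e$ and $o$, so (H1) and (H2) hold, with $\gamma=0$.

We measure the chemical potential by
$$
\lambda=s(\mu-\omega_1)/\tau
$$
and fix an arbitrary $\Lambda\ge6$. Throughout, $|\lambda|\le\Lambda$ and $h$ is small depending on $\Lambda$. The following reduction is of the type used in Refs. [2,3].

**Lemma 1.** *There is $N_*>0$, independent of $h$ and $\Lambda$, with the following property. Stationary states with $N\le N_*$ correspond one-to-one to the critical points, in a fixed ball of $\mathbb C^4$, of a smooth function $S_h(c,\lambda)$, through*
$$
u=\sqrt{\tau/A}\,\Big[\sum_j(-s)^jc_j\Phi_j+O(\tau)\Big].\tag{4}
$$
*The function $S_h$ is invariant under phase rotations, conjugation, and the symmetries of the square. On bounded sets it converges, with all derivatives, to*
$$
S_0=\sum_j\Big(\lambda|c_j|^2-2\,\mathrm{Re}\,c_j\bar c_{j+1}-\tfrac12|c_j|^4\Big).
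$$

*Proof.* Let $\Pi$ project onto the span of the $\Phi_j$, and let $\|u\|_L^2=\langle(L-\omega_0+1)u,u\rangle$. By (H1), this norm controls the $H^1$ norm and every $L^p$ norm with $2\le p<\infty$. Also, $L-\mu$ is uniformly coercive on the range of $\Pi^\perp$.

Test Eq. (1) with $u$ and use $\|u\|_4^4\le CN\|\nabla u\|^2$. For small $N_*$ this gives $\|u\|_L^2\le CN$. The $\Pi^\perp$ equation gives $\|\Pi^\perp u\|_L\le C\|u\|_L^3$. Testing with $u$ again,
$$
\|u\|_4^4\le C\tau\|\Pi u\|^2+C\|\Pi u\|^6 .
$$
By (H2), $\|\Pi u\|_4\ge c\|\Pi u\|$. Hence $\|u\|_L^2\le C\tau$.

For bounded $c$, the $\Pi^\perp$ equation has a unique small solution, by the contraction principle. This solution is equivariant, and it is the $O(\tau)$ term in (4), with the same bound on its derivatives. Insert it into the action
$$
\mathcal S(u)=\langle(L-\mu)u,u\rangle+\tfrac s2\|u\|_4^4
$$
and set $S_h=-sA\tau^{-2}\mathcal S$. We have
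$$
L\Phi_j=(\omega_1+\tfrac\gamma4)\Phi_j-\tau(\Phi_{j-1}+\Phi_{j+1})+\tfrac\gamma4\Phi_{j+2},
$$
and all mixed quartic integrals vanish in the limit by (H2). This gives $S_0$. ∎

The critical points of $S_0$ solve the four-mode system
$$
(\lambda-|c_j|^2)c_j=c_{j-1}+c_{j+1}.\tag{5}
$$
We write
$$
m=c_0+c_2,\quad n=c_1+c_3,\quad a=c_0-c_2,\quad b=c_1-c_3,\quad\mathcal N=\sum_j|c_j|^2 .
$$
For real $c$, the Hessian consists of the matrices $L_+=\lambda-3c^2-M$ and $L_-=\lambda-c^2-M$, where $M$ is the adjacency matrix of the square.

**Proposition 1.** *Up to symmetries, the nonzero solutions of (5) are the real solutions of Table I and the circle*
$$
c=\sqrt\lambda\,(1,e^{i\varphi},-1,-e^{i\varphi}),\qquad\lambda>0.\tag{6}
$$

**Table I.** Real solutions, with the labels of Ref. [5].

| Branch | $c$ | Range | $\mathcal N$ | $\det L_+$ |
|---|---|---|---|---|
| A1 | $\sqrt{\lambda-2}\,(1,1,1,1)$ | $\lambda>2$ | $4(\lambda-2)$ | $16(\lambda-2)(\lambda-3)^2(\lambda-4)$ |
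| A2 | $\sqrt\lambda\,(1,1,-1,-1)$ | $\lambda>0$ | $4\lambda$ | $16\lambda^2(\lambda^2-1)$ |
| A3 | $\sqrt{\lambda+2}\,(1,-1,1,-1)$ | $\lambda>-2$ | $4(\lambda+2)$ | $16(\lambda+2)(\lambda+3)^2(\lambda+4)$ |
| A4 | $\sqrt\lambda\,(1,0,-1,0)$ | $\lambda>0$ | $2\lambda$ | $4\lambda^2(\lambda^2+2)$ |
| B1 | $(X,X,Y,Y)$, $XY=1$, $X^2+Y^2=\lambda-1$ | $\lambda>3$ | $2(\lambda-1)$ | $4(\lambda+1)(\lambda+2)(\lambda-3)^2$ |
| B2 | $(X,Y,X,Y)$, $XY=2$, $X^2+Y^2=\lambda$ | $\lambda>4$ | $2\lambda$ | $4(\lambda^2-16)(\lambda^2-18)$ |
| B3 | $(X,-X,-Y,Y)$, $XY=1$, $X^2+Y^2=\lambda+1$ | $\lambda>1$ | $2(\lambda+1)$ | $4(\lambda+3)^2(\lambda-1)(\lambda-2)$ |
| C1–C4 | $(X,Y,Z,Y)$, Eq. (7) | see below | $\dfrac{1+8w^2}{\theta(1-w)}$ | $-\dfrac{2(1+w)(1-4w)^2(1-4w^2)P(w)}{w^2(1-w)^4}$ |
| D1 | $mn=-1$, $m^2+n^2=\lambda$, $a^2=4\lambda-3m^2$, $b^2=4\lambda-3n^2$ | $\lambda>2$ | $3\lambda$ | $-2(4\lambda^2+9)(\lambda^2-4)$ |

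The C branches are parametrized by $\theta$, with $w=\theta^2$:
$$
\lambda=\frac{1+2w^2}{\theta(1-w)},\quad m^2=\frac{1+2w}{\theta(1-w)},\quad a^2=\frac{(1-2w)(1-4w)}{\theta(1-w)},\quad Y=\theta m.\tag{7}
$$
Their derivatives are
$$
\frac{d\lambda}{d\theta}=-\frac{P(w)}{w(1-w)^2},\qquad \frac{d\mathcal N}{d\theta}=-\frac{Q(w)}{w(1-w)^2},
$$
where
$$
P=2w^3-6w^2-3w+1,\qquad Q=4P+9w-3.
$$
The positive roots of $P$ are $w_1\approx0.2331$ and $w_2\approx3.398$. Those of $Q$ are $w_3\approx0.1538$ and $w_4\approx3.108$. Branch C1 is $0<\theta<1/2$, and C2 is $1/\sqrt2<\theta<1$. For $\theta<-1$ we have C3 when $w<w_2$ and C4 when $w>w_2$.

*Proof.* The right side of (5) equals $n$ for even $j$ and $m$ for odd $j$. If $m=0$, then $c_2=-c_0$, which forces $n=0$, and conversely. In that case each $|c_j|^2$ is $0$ or $\lambda$, giving A4 and (6). If $mn\neq0$, then $c_0,c_2\in\mathbb Rn$ and $c_1,c_3\in\mathbb Rm=\mathbb Rn$. So $c$ is real up to a phase, and no component vanishes.

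For real $c$, sums and differences of (5) give
$$
a(4\lambda-3m^2-a^2)=0,\qquad \lambda m-\tfrac14(m^3+3ma^2)=2n,\tag{8}
$$
and the same equations with $(a,m)\leftrightarrow(b,n)$. There are three cases.

- If $a=b=0$, then $\lambda X-X^3=2Y$ and $\lambda Y-Y^3=2X$. Factoring the sum and the difference gives A1, A3 and B2.
- If $ab\neq0$, then $m^3-\lambda m=n$ and $n^3-\lambda n=m$. Factoring in the same way gives $m=n=0$ (A2), $m=n$ (B1), $m=-n$ (B3), or D1.
- If $a\neq0=b$, then $m^3-\lambda m=2Y$ and $\lambda Y-Y^3=m$. Either $m=Y=0$ (A4), or $\theta=Y/m$ satisfies $m^2=\lambda+2\theta$ and $Y^2=\lambda-1/\theta$. This gives (7), together with $XZ=2\theta$ and $a^2=\lambda-6\theta$. The ranges of $\theta$ express $m^2>0$ and $a^2>0$.

Finally, with $d_j=\lambda-3c_j^2$,
$$
\det L_+=d_0d_1d_2d_3-(d_0+d_2)(d_1+d_3).
$$
When $a\neq0$ we have $d_0+d_2=-a^2$ and $d_0d_2=a^2(\lambda-3m^2)$. Substitution gives the last column. ∎

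We also need the adjugate of $L_-$. For real solutions with $mn\neq0$,
$$
\operatorname{adj}L_-=\frac{mn}{c_0c_1c_2c_3}\,cc^{T}.\tag{9}
$$
Indeed, $L_-c=0$ makes the adjugate a multiple of $cc^T$, and its $(0,2)$ entry is $m/c_1+m/c_3$. In particular, $\ker L_-=\mathbb Rc$. The same conclusion holds on A4 by inspection.

## III. Analytical results

### A. Attractive interactions

We state the classification for $s=-1$. The proof keeps $s$ general for use in Sec. III B.

**Theorem 1.** *Assume (H1) and (H2). For small $h$, the nonzero stationary states with $|\lambda|\le\Lambda$ and $N\le N_*$ are, up to symmetries, exactly the following.*

*(a) Twelve real branches, which converge to those of Table I. They leave the linear limit at $\mu=\omega_0$ (A1), $\mu=\omega_1$ (A2, A4), and $\mu=\omega_3$ (A3). Their other singular points converge to these:*

- *B3 leaves A2 at $\lambda=1$, and D1 leaves B3 at $\lambda=2$.*
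- *B1 and C1 leave A1 at one common point, $\lambda=3$. B1 is supercritical and C1 is subcritical.*
- *B2 leaves A1 at $\lambda=4$, and C2 leaves B2 at $\lambda=3\sqrt2$.*
- *C1 has a fold at $w_1$ ($\lambda\approx2.994$), and C3 meets C4 in a fold at $w_2$ ($\lambda\approx5.450$).*

*(b) One vortex branch, with $c\propto(1,i,-1,-i)$, which exists for $0<\lambda\le\Lambda$.*

For the eigenvalues quoted in Ref. [5], the values $\lambda=1,2,3,4$ correspond to $\mu\approx0.3622,\ 0.3585,\ 0.3549,\ 0.3512$. The numerical bifurcation points reported there are $0.3623,\ 0.3589,\ 0.355,\ 0.3519$.

The main step is to remove the circle (6). Near it we fix the overall phase and write
$$
c=\big(r_0+z_0,\ e^{i\varphi}(r_1+z_1),\ -r_0+z_0,\ e^{i\varphi}(-r_1+z_1)\big),\tag{10}
$$
with $r_j>0$ and $z_j\in\mathbb C$. States with $z=0$ are odd under $(x,y)\to(-x,-y)$. On them $S_0$ does not depend on $\varphi$. The next lemma finds the sign of the dependence in $S_h$ without computing its size.

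**Lemma 2.** *For $z=0$ we have $\partial_\varphi S_h=\varepsilon\sin2\varphi$, with a smooth function $\varepsilon\ge0$. Moreover, $\varepsilon>0$ wherever $\partial_{r_0}S_h=\partial_{r_1}S_h=0$.*

*Proof.* Write $u=p+e^{i\varphi}q$, where $p$ is even and $q$ is odd under $x\leftrightarrow y$. Then $\Pi p$ and $\Pi q$ are real and nonzero, and
$$
\mathcal S(u)=\mathcal S(p)+\mathcal S(q)+s\int\big(2|pq|^2+\mathrm{Re}\,e^{2i\varphi}\bar p^2q^2\big).
$$
The action is stationary in the $\Pi^\perp$ components, so
$$
\partial_\varphi S_h=2A\tau^{-2}\,\mathrm{Im}\Big(e^{2i\varphi}\int(\bar pq)^2\Big).\tag{11}
$$
The equation for $p$ is
$$
\Pi^\perp\big[(L-\mu)p+s(|p|^2+2|q|^2)p+se^{2i\varphi}q^2\bar p\big]=0 .
$$
Test its imaginary part with $\mathrm{Im}\,p$, which lies in the range of $\Pi^\perp$. Use the pointwise bound
$$
|\mathrm{Im}(e^{2i\varphi}q^2\bar p)|\le|\sin2\varphi|\,|q|\,|pq|+|q|^2|\mathrm{Im}\,p|+2|pq|\,|\mathrm{Im}\,q| ,
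$$
and do the same for $q$. For $J=\|\mathrm{Im}\,p\|_L+\|\mathrm{Im}\,q\|_L$, Hölder's inequality gives
$$
J\le C\tau^{1/2}|\sin2\varphi|\,\|pq\|+C\tau J .
$$
Therefore $\|\mathrm{Im}(\bar pq)\|\le C\tau^{1/2}J\le C\tau|\sin2\varphi|\,\|pq\|$. Inserting this in (11), we obtain
$$
\varepsilon=2A\tau^{-2}\|pq\|^2\,(1+O(\tau)).
$$

Suppose $\varepsilon=0$ at a point where the $r_j$ derivatives vanish. The $z$ derivatives vanish by symmetry, so $u$ is a stationary state with $pq\equiv0$. Then $p$ solves $(L-\mu+s|p|^2)p=0$ and vanishes on the nonempty open set $\{q\neq0\}$. Unique continuation gives $p\equiv0$, a contradiction. ∎

*Proof of Theorem 1.* **Step 1: odd states.** If one of $r_0,r_1$ vanishes, the state is real up to a phase. Otherwise Lemma 2 and the symmetries leave only $\varphi=0$ and $\varphi=\pi/2$. In both cases the remaining equations have the form
$$
F(r_0^2,r_1^2,\lambda)=F(r_1^2,r_0^2,\lambda)=0,
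$$
where $F\to\lambda-r_0^2$ in $C^1$ and $F(0,0,\lambda)=\lambda$. They force $r_0=r_1$. They have one solution for each $\lambda>0$ and none for $\lambda\le0$. This gives A2 and the vortex.

**Step 2: there are no other complex states.** Suppose that other complex states exist along a sequence $h\to0$. By Lemma 1 we may assume that they converge to a solution $(c^*,\lambda^*)$ of (5). There are three cases.

(i) *The limit is not on (6) and is not $(0,0)$.* If $c^*\neq0$, take it real and fix the phase by $\mathrm{Im}\,c\perp c^*$. The matrix $L_-$ is invertible on the complement of $c^*$, so the projected equation for $\mathrm{Im}\,c$ has a unique small solution. By conjugation symmetry this solution is zero. If $c^*=0$, the kernel of $\lambda^*-M$ has complex dimension at most one. Choose the phase so that the kernel coordinate is real, and the same argument applies.

For the other two cases, write $z_j=\xi_j+i\eta_j$. On (6), the part of $S_0$ that is quadratic in $z$ is
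$$
-4\lambda(\xi_0^2+\xi_1^2)-8\cos\varphi\,(\xi_0\xi_1+\eta_0\eta_1)-8\sin\varphi\,(\eta_0\xi_1-\xi_0\eta_1).\tag{12}
$$
By symmetry we may assume $0\le\varphi^*\le\pi/2$.

(ii) *The limit is $(0,0)$, or it has $\varphi^*=\pi/2$.* The form (12) is nondegenerate. Since $S_h$ is even in $z$, nearby critical points have $z=0$, and Step 1 applies.

(iii) *The limit has $\lambda^*>0$ and $0\le\varphi^*<\pi/2$.* Set $\xi_0=\zeta+\xi$ and $\xi_1=\zeta-\xi$. The stationary point of (12) in $\eta$ is $\eta_0=\xi_0\tan\varphi$, $\eta_1=-\xi_1\tan\varphi$, and it is nondegenerate. There (12) equals
$$
-8(\lambda+\sec\varphi)\zeta^2+8(\sec\varphi-\lambda)\xi^2 .\tag{13}
$$
The Hessian in $(r_0,r_1)$ is $-8\lambda$ times the identity. We can therefore eliminate $r_0,r_1,\zeta,\eta_0,\eta_1$ from $S_h$, in a neighborhood independent of $h$.

The resulting function $\tilde S_h(\xi,\varphi,\lambda)$ is even in $\xi$ and in $\varphi$. At $\xi=0$ we have $z=0$, and the $r_j$ equations hold. Lemma 2 thus gives
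$$
\partial_\varphi\tilde S_h=\sin\varphi\,\big[\,2\varepsilon\cos\varphi+\xi^2k_h(\xi,\varphi,\lambda)\big],\qquad\varepsilon>0 .
$$
The functions $k_h$ converge uniformly, and by (13) their limit at $\xi=0$ is $8\sec^2\varphi$. Both terms in the bracket have the same sign, and the first is nonzero. Hence $\varphi=0$. Conjugation symmetry then gives $\eta=0$, so the state is real.

Each case contradicts the supposition. Note that the sign of $\varepsilon$ is needed in (iii), since the form (13) degenerates along the curve $\lambda\cos\varphi=1$.

**Step 3: real states.** Where $\det L_+\neq0$, the implicit function theorem continues the solution uniquely. The singular points are the zeros of the last column of Table I, together with $c=0$ at $\lambda=0,\pm2$. We check that each is described by conditions that are open among functions with the symmetries of $S_h$. The normal forms are standard [16].

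*Pitchforks.* These are the six points where A1, A3, B2, B3, D1 and C2 are born. At each one, the determinant has a simple zero along the parent branch, and a symmetry of the parent reverses the kernel. The reduced equation is $\xi F(\xi^2,\lambda)=0$, with $F_\lambda\neq0$. On the new branches we have, respectively,
$$
c_0^2=\lambda-2,\quad c_0^2=\lambda+2,\quad (X-Y)^2=\lambda-4,\quad (X-Y)^2=\lambda-1,\quad (m+n)^2=\lambda-2,\quad a^2=\lambda-6\theta .
$$
Each vanishes simply as a function of $\lambda$. For the last one, use (7) and $P(1/2)\neq0$. Hence the derivative of $F$ in $\xi^2$ is also nonzero.

*Folds.* At $w_1$ and $w_2$ the determinant has a simple zero along the curve, and $d^2\lambda/d\theta^2\neq0$. The transversality condition is $d\mathcal N/d\theta\neq0$. It holds because $Q=9w-3\neq0$ at these points.

*Double points.* These are $c=0$ at $\lambda=0$ and A1 at $\lambda=3$. Eliminating $m$ and $n$ from (8) gives
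$$
aF(a^2,b^2,\lambda)=bF(b^2,a^2,\lambda)=0.
$$
The linear part of $F$ is $4\lambda-a^2$ at the first point and $-8(\lambda-3)-a^2+9b^2$ at the second. In both cases the coefficient of $\lambda$ is nonzero. The coefficient of $a^2$ is nonzero and differs in modulus from that of $b^2$. Thus $ab\neq0$ forces $a^2=b^2$. Exactly two types of branch bifurcate, $b=0$ and $a^2=b^2$, and their directions are fixed by these coefficients.

All these conditions persist for $S_h$. Compactness then completes the proof. ∎

### B. Repulsive interactions

For $s=+1$, the factor $(-1)^j$ in (4) is the staggering transformation used in Ref. [5]. With this factor, and with $\omega_0$ and $\omega_3$ interchanged, Theorem 1 holds as stated. Branch A3 is now the nodeless state.

The restriction $N\le N_*$ can be dropped in this case. Testing Eq. (1) with $u$ gives
$$
c\|\Pi^\perp u\|_L^2+\|u\|_4^4\le C\tau\|\Pi u\|^2 .
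$$
It follows that
$$
c\|\Pi u\|\le\|\Pi u\|_4\le\|u\|_4+C\tau^{1/2}\|\Pi u\|,
$$
and hence $\|u\|_L^2\le C\tau$. There are no nonzero states with $\mu\le\omega_0$. Therefore the thirteen branches contain *every* nonzero stationary state with $\mu\le\omega_1+\Lambda\tau$.

### C. Dynamics near the real states

From now on $s=\pm1$. Small perturbations obey
$$
\partial_t\delta=-i\mathcal H\delta,\qquad \mathcal H\delta=(L-\mu+2s|u|^2)\delta+su^2\bar\delta .
$$
We call a state stable if the spectrum of $-i\mathcal H$ is purely imaginary.

Kato's inequality gives $|u|\le(1-\frac12\Delta)^{-1}(C|u|+|u|^3)$, so $\|u\|_\infty^2\le C\tau$. Thus $-i\mathcal H$ is a perturbation of norm $O(\tau)$ of the skew-adjoint operator $-i(L-\mu)$. It has an invariant subspace $\mathcal E$ of real dimension eight, with spectral projection $\Pi+O(\tau)$.

The invariant complement of $\mathcal E$ is $\mathcal H$-orthogonal to it. The conserved form $\mathcal H$ is coercive on this complement, so the spectrum there is imaginary. On $\mathcal E$, the generator divided by $\tau$ converges to that of the four-mode system, up to sign. For a real solution, the limiting eigenvalues are $\pm i\sqrt\nu$, where $\nu$ runs over the eigenvalues of $L_-L_+$. One value $\nu=0$ is due to phase invariance.

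**Theorem 2.** *Take a compact arc of a real branch that contains no end point of the branch or of the intervals in Table II. For small $h$, the corresponding states of Eq. (1) are stable if the arc lies in a listed interval. Otherwise they are unstable.*

**Table II.** The other three values of $\nu$, and the stability intervals. Here $\sigma=X^2+Y^2$.

| Branch | $\nu$ | Stable for |
|---|---|---|
| A1 | $4(3-\lambda)$ twice, $8(4-\lambda)$ | $2<\lambda<3$ |
| A2 | $0$, $4(1+\lambda)$, $4(1-\lambda)$ | never |
| A3 | $4(\lambda+3)$ twice, $8(\lambda+4)$ | all $\lambda$ |
| A4 | $\lambda^2$; roots of $\nu^2-(\lambda^2+8)\nu+8\lambda^2+16$ | $\lambda>4$ |
| B1 | $\sigma^2-4$; roots of $\nu^2-(\sigma^2+4)\nu-4(\sigma^2-4)(\sigma+3)$ | never |
| B2 | $\lambda^2-16$, $Y^2(Y^2-2X^2)$, $X^2(X^2-2Y^2)$ | never |
| B3 | $\sigma^2-4$; roots of $\nu^2-(\sigma^2+4)\nu+4(\sigma^2-4)(\sigma-3)$ | $2<\lambda<\lambda_-$ and $\lambda>\lambda_+$ |
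| C1 | Eq. (15) | $w<w_3$, where $\lambda>3.156$ |
| C3 | Eq. (15) | $5.468<\lambda<8.62$ and $\lambda>10.66$ |
| C2, C4 | Eq. (15) | never |
| D1 | product $-3(4\lambda^2+9)(\lambda^2-4)$ | never |

Here $\lambda_\pm=3+2\sqrt{5\pm2\sqrt3}$, so $\lambda_-\approx5.479$ and $\lambda_+\approx8.819$. The other decimals are rounded values of (7) at roots of $Q$ and of the polynomial $R$ given below.

*Proof.* We first compute the values of $\nu$.

On A1–A3, the matrices $L_\pm$ commute with $M$, whose eigenvalues are $2,0,0,-2$.

On A4, the odd vectors give $\nu=0$ and $\nu=\lambda^2$. On the even vectors,
$$
L_-=\begin{pmatrix}0&-2\\-2&\lambda\end{pmatrix},\qquad L_+=\begin{pmatrix}-2\lambda&-2\\-2&\lambda\end{pmatrix}.
$$
The resulting quadratic has discriminant $\lambda^2(\lambda^2-16)$.

On B1 and B3, split the vectors by the reflection $j\to1-j$. In the class that contains $c$,
$$
L_-=\begin{pmatrix}Y^2&-1\\-1&X^2\end{pmatrix},\qquad L_+=L_--2\,\mathrm{diag}(X^2,Y^2).
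$$
In the other class, both matrices are shifted by $+2$ for B1 and by $-2$ for B3. Traces and determinants give the entries of the table. For B3 the discriminant is $(\sigma^2-8\sigma-4)^2-192$, which gives $\lambda_\pm$.

On B2, the vectors $(1,0,-1,0)$ and $(0,1,0,-1)$ are eigenvectors, and one of the two corresponding values is always negative. The third value is the trace on the even vectors.

For the remaining branches, the product of the three values is $\operatorname{tr}(\operatorname{adj}L_+\operatorname{adj}L_-)$. By (9) and $L_+\partial_\lambda c=-c$, it equals
$$
-\frac{mn}{2c_0c_1c_2c_3}\,\det L_+\,\frac{d\mathcal N}{d\lambda}.\tag{14}
$$
On D1, $c_0c_1c_2c_3=m^2n^2=1$. The product is negative, so some $\nu$ is negative.

On the C branches, the vector $(0,1,0,-1)$ gives $\nu_1=(\lambda-Y^2)(\lambda-3Y^2)$. The trace of $L_-L_+$ on the complementary space is $T=m^2a^2+\nu_1+8$. The other two values solve $\nu^2-T\nu+D=0$, with $D$ obtained from (14). Explicitly,
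$$
\nu_1=\frac{(1-4w)(1+w)}{w(1-w)},\quad T=\frac{28w^3-21w^2+2}{w(1-w)^2},\quad D=\frac{(1-4w)(1-4w^2)Q}{w^2(1-w)^3}.\tag{15}
$$
We have $D<0$ on C2, for $w_3<w<1/4$, and for $w>w_4$. Since $w_4<w_2$, the last range includes all of C4. For $w<w_3$ and for $1<w<w_4$, the three quantities in (15) are positive. It remains to examine
$$
T^2-4D=\frac{R(w)}{w(1-w)^4},\qquad R=512w^6-1392w^5+552w^4+905w^3-480w^2-48w+32 .
$$
For $w<w_3<1/6$, we have $R>32-48w-480w^2>0$. For $w=1+v$,
$$
R=512v^6+1680v^5+1272v^4-567v^3-693v^2+27v+81 .
$$
This is positive at $v=0$ and $v=1$, and negative at $v=1/2$. By Descartes' rule it has exactly two positive roots, at $w\approx1.386$ and $w\approx1.535$. They bound the interval of oscillatory instability of C3.

We now pass to Eq. (1). A limiting eigenvalue off the imaginary axis stays off it for small $h$. In the stable intervals, split the perturbations by the reflections that fix the state up to sign. In each class the nonzero limiting eigenvalues are simple and imaginary. The Hamiltonian symmetry of the spectrum keeps them on the axis. The double zero eigenvalue persists by phase invariance.

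This leaves A2, whose extra value $\nu=0$ reflects the circle (6). Consider odd perturbations that change sign under $c_j\to c_{1-j}$. They meet $\mathcal E$ in a plane. In the reduced problem this class is spanned by variations of $r_0-r_1$ and $\varphi$, and the Hessian of $S_h$ is diagonal. Its first entry is negative, by convergence to $S_0$. By Lemma 2 its second entry is
$$
\partial_\varphi^2S_h=2\varepsilon\cos2\varphi,\qquad\varepsilon>0.\tag{16}
$$
Both $-s$ times this Hessian and the restriction of $\mathcal H$ to the plane arise from $\mathcal H$ by splitting off a positive definite part. They therefore have the same signature. At $\varphi=0$ the form is indefinite, so the plane carries a pair of nonzero real eigenvalues. ∎

The last argument proves the instability of A2 for $\lambda<1$. It was observed in Ref. [5], but it is not present in the spectrum of (5). Table II also shows that A1 and C1 are both stable for $3.584<\mathcal N<4$. The lower end agrees with the turning point found numerically in Ref. [7].

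### D. Dynamics near the vortex

Put $\psi=(u_1+iu_2)/\sqrt2$ and $\Gamma=u_0^2-u_1^2-u_2^2+u_3^2$, and define
$$
\Theta_0=s\gamma+N\Big(\int|\psi|^2\Gamma+\|u_0u_1-u_2u_3\|^2\Big).
$$
Let $b_h$ be a continuous even function with $0\le b_h\le1$, equal to $1$ for $|x|\le h/2$ and to $0$ for $|x|\ge h$.

**Theorem 3.** *Let $\lambda$ range over a compact subset of $(0,\Lambda]$, and let $h$ be small.*

*(a) Under (H1) and (H2), there is a constant $C$ such that the vortex is stable if $\Theta_0>C\tau^2$ and has an oscillatory instability if $\Theta_0<-C\tau^2$.*

*(b) For the potentials (2), the vortex is stable for both signs of $s$.*

*(c) Add $U_0=-s\,\tau^{1/2}b_h(x)b_h(y)$ to the potential (2). Then (H1) and (H2) still hold, but the vortex has an oscillatory instability.*

When $\gamma$ dominates in (a), the vortex is stable for exactly one sign of the nonlinearity. The staggering correspondence then fails to preserve stability. Parts (b) and (c) lie below the accuracy of (a), so we first derive a sharper criterion.

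The density $|u|^2$ of the vortex has the symmetries of the square. Hence so does the operator
$$
K=L-\mu+s|u|^2 .
$$
Let $k_0,\dots,k_3$ be its four low eigenvalues, and let $v_j=u_j+O(\tau)$ be the real normalized eigenfunctions. Since $Ku=0$, we have $k_1=k_2=0$, and we may take $u=\sqrt{N/2}\,(v_1+iv_2)$. Define
$$
\mathcal D=v_0v_1-v_2v_3,\qquad\Theta=s(k_0+k_3)+N\|\mathcal D\|^2 .
$$
By (H2), $\|\mathcal D\|=o(1)$, $k_0+k_3=o(\tau)$, and $k_3-k_0=4\tau+o(\tau)$.

**Lemma 3.** *There is a constant $C_1$ such that, if $|\Theta|>C_1\tau N\|\mathcal D\|^2$, the vortex is stable for $\Theta>0$ and has an oscillatory instability for $\Theta<0$.*

*Proof.* Let $\mathcal R$ be the rotation by $\pi/2$, so that $u\circ\mathcal R=iu$. Odd perturbations split into the classes $\delta\circ\mathcal R=\pm i\delta$, each of which meets $\mathcal E$ in a plane. The plane of the first class contains $iu$, so both its eigenvalues are zero. The second class corresponds to $r_0-r_1$ and $\varphi$. By (16) with $\varphi=\pi/2$, the form $\mathcal H$ is definite on its plane, and the eigenvalues are imaginary.

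For even perturbations, write $\delta=f_+e^{-iEt}+\bar f_-e^{i\bar Et}$. Then
$$
(K-E)f_++su\rho=0,\qquad(K+E)f_-+s\bar u\rho=0,\qquad\rho=\bar uf_++uf_- .
$$
It suffices to treat the class $f_\pm\circ\mathcal R=\mp f_\pm$, because the other class is its image under $(f_+,f_-,E)\to(\bar f_-,\bar f_+,-\bar E)$. This class contains two of the small eigenvalues. We decide whether they are real.

Let $E$ be real and $O(\tau)$. The low-mode components of $f_+$ and $f_-$ can be written as $i(\alpha_1+\alpha_2)v_3$ and $(\alpha_1-\alpha_2)v_0$. Solving for the other components gives $\rho=G(\alpha_1g+\alpha_2d)$, where
$$
g=i\bar uv_3+uv_0,\qquad d=i\bar uv_3-uv_0,
$$
$$
G=\big[1+s\bar u(K-E)^{-1}\Pi_K^\perp u+su(K+E)^{-1}\Pi_K^\perp\bar u\big]^{-1}=1+O(\tau).
$$
Here $\Pi_K^\perp$ removes the four low modes of $K$, and $G$ is self-adjoint on $L^2$. Direct substitution gives $\|d\|^2=N\|\mathcal D\|^2$, while $\|g\|^2$ is of exact order $\tau$.

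Project the two equations onto $iv_3$ and $v_0$, and take their sum and difference. This gives a $2\times2$ Hermitian system for $(\alpha_1,\alpha_2)$, with entries
$$
\begin{aligned}
M_{11}&=k_0+k_3+s\langle g,Gg\rangle=s\|g\|^2(1+o(1)),\\
M_{22}&=k_0+k_3+s\langle d,Gd\rangle=s\big(\Theta+O(\tau\|d\|^2)\big),\\
M_{12}&=k_3-k_0-2E+s\langle g,Gd\rangle=4\tau-2E+o(\tau).
\end{aligned}
$$
The antiunitary map $f(x,y)\mapsto\overline{f(x,-y)}$ fixes $g$ and $d$ and commutes with $G$. Hence $M_{12}$ is real, and the eigenvalue condition is $M_{12}^2=M_{11}M_{22}$.

For $C_1$ large, $M_{11}M_{22}$ has the sign of $\Theta$, and it is $o(\tau^2)$. If $\Theta<0$, there is no real root. The two eigenvalues, which satisfy $E/\tau\to2$, are then complex. If $\Theta>0$, the function $M_{12}^2-M_{11}M_{22}$ is positive at $E=\tau$ and $E=3\tau$. It is negative at a zero of $M_{12}$ between them. So both eigenvalues are real. ∎

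*Proof of Theorem 3(a).* Each $k_j$ is simple and uniformly isolated within its parity class. First-order perturbation theory gives $\Theta=\Theta_0+O(\tau^2)$. Since $\tau N\|\mathcal D\|^2=o(\tau^2)$, Lemma 3 applies. ∎

For the potentials (2) we need much smaller errors. Given a bounded $U$ with the symmetries of the square, let $\gamma(U)$, $\tau(U)$ and $\mathcal D(U)$ be the quantities formed from the eigenvalues and eigenfunctions of $L+U$.

**Lemma 4.** *Let $V$ be given by (2), and fix $\beta\in(3/4,1)$. For $\|U\|_\infty$ below a fixed constant,*
$$
\gamma(U)=\int U\Gamma+O(\|U\|_\infty^2\tau^{2\beta}),\qquad |\tau(U)-\tau|+\|\mathcal D(U)-\mathcal D(0)\|=O(\|U\|_\infty\tau^\beta).
$$
*Moreover, $\|\mathcal D(0)\|=O(\tau^\beta)$.*

*Proof.* We use weighted estimates of Agmon type, as in Ref. [14]. Fix $\beta'\in(\beta,1)$. By (3), for small fixed $\varrho$ there is an odd Lipschitz function $\phi$ such that
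$$
\tfrac12\phi'^2\le\beta'^2W_h,\qquad \phi=\tfrac\beta2\ln(1/\tau)\quad\text{for }\sqrt h\,x\ge X_0-\varrho .
$$
Let $F=\epsilon_1\phi(x)+\epsilon_2\phi(y)$, with $\epsilon_i\in\{0,\pm1\}$. Let $\chi=\sum_j\chi_j$, where $\chi_j$ is a smooth radial cutoff on the scale $h^{-1/2}$ around the $j$th minimum $\mathbf x_j$. We choose it so that $F$ is constant on the support of each $\chi_j$.

For $|\zeta-\omega_0|=g_0/2$, put $v=e^F(L-\zeta)^{-1}e^{-F}f$. Then
$$
\mathrm{Re}\langle f,v\rangle=\tfrac12\|\nabla v\|^2+\int\big(V-\tfrac12|\nabla F|^2-\mathrm{Re}\,\zeta\big)|v|^2 .
$$
We have $V-\frac12|\nabla F|^2\ge(1-\beta'^2)V$, and $V\ge c/h$ where $\chi\neq1$. Therefore
$$
\|v\|_{H^1}^2\le C\big(\|f\|\,\|v\|+\|\chi v\|^2\big).
$$
Also $(L-\zeta)\chi v=\chi f+[L,\chi]v$, so $\|\chi v\|\le C(\|f\|+\sqrt h\,\|v\|_{H^1})$. Together these give $\|v\|_{H^1}\le C\|f\|$. By a Neumann series, the same bound holds for $L+U$, for all *complex* $U$ in a fixed ball of $L^\infty$.

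Let $\Pi_U$ be the Riesz projection for this contour, and let $\Psi_j=\Pi_U\chi_j\Phi_j$. Both $\Psi_j$ and $(L+U-\omega_0)\Psi_j$ remain bounded in $H^1$ after multiplication by $e^{F-F(\mathbf x_j)}$. Now use opposite weights for the two factors of a product. This shows that $\Psi_j\Psi_k$ and $\Psi_j(L+U-\omega_0)\Psi_k$ are $O(\tau^\beta)$ in $L^1\cap L^2$ for adjacent wells, and $O(\tau^{2\beta})$ for opposite wells.

Put $G_k=\int\Psi_0\Psi_k$ and $H_k=\int\Psi_0(L+U-\omega_0)\Psi_k$. The number $G_0$ is close to $1$. By symmetry, the eigenfunctions of $L+U$ are signed sums of the $\Psi_j$. Their eigenvalues, measured from $\omega_0$, are
$$
\frac{H_0\pm2H_1+H_2}{G_0\pm2G_1+G_2}\qquad\text{and}\qquad\frac{H_0-H_2}{G_0-G_2}\ \ \text{(twice)}.
$$
The terms linear in $G_1$ and $H_1$ cancel in the second difference. Hence $\gamma(U)=O(\tau^{2\beta})$ and $\tau(U)=O(\tau^\beta)$.

Normalize the eigenfunctions by $\int v_j^2=1$. The four normalization constants agree up to $O(\tau^\beta)$, so the terms $\Psi_j^2$ cancel in $\mathcal D$ to that accuracy. Thus $\|\mathcal D(U)\|=O(\tau^\beta)$.

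All three quantities are analytic in $U$. Cauchy's estimates now give the lemma, since $\gamma(0)=0$ and the first variation of $\gamma$ is $\int U\Gamma$. ∎

*Proof of Theorem 3(b) and (c).* Put $\kappa=e^2-o^2$. Then
$$
\Gamma=\kappa(x)\kappa(y),\qquad\mathcal D(0)=e(x)o(x)\kappa(y).
$$
The norm $\|eo\|$ is bounded above and below, so $\|\kappa\|$ is comparable to $\|\mathcal D(0)\|=O(\tau^\beta)$.

We also need a lower bound on $\kappa$. On $|x|\le\sqrt h$ we have $0\le e''\le Ce/h$, and hence $e(0)\le e\le Ce(0)$. Use the odd trial function $re$, where $r=x/\sqrt h$ on this interval and $r=\operatorname{sgn}x$ outside it. This gives
$$
2\tau\le\frac{\frac12\int r'^2e^2}{\int r^2e^2}\le\frac{Ce(0)^2}{\sqrt h}.
$$
For $x\ge0$, the Wronskian satisfies $0\le eo'-e'o=4\tau\int_x^\infty eo\le2\tau$. Hence $|o/e|\le2\tau h/e(0)^2\le C\sqrt h$ for $|x|\le h$. Consequently,
$$
\kappa\ge c\tau\sqrt h\ \text{ on }|x|\le h,\qquad\|\kappa\|\ge c\tau h.\tag{17}
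$$

For (b), apply Lemma 4 with $U=s|u|^2$. Then $k_0+k_3=\gamma(U)$ and $\mathcal D=\mathcal D(U)$. Since $|u|^2=N|\psi|^2+O(\tau^2)$ in $L^2$,
$$
s(k_0+k_3)=N\Big(\int e^2\kappa\Big)\Big(\int o^2\kappa\Big)+O(\tau^{2+2\beta}).
$$
The two integrals differ by $\|\kappa\|^2$, so their product is at least $-\|\kappa\|^4/4$. By (17) and Lemma 4, $\|\mathcal D\|=(1+o(1))\|\mathcal D(0)\|$ and $N\|\mathcal D\|^2\ge c\tau^3h^2$. By (3), $\tau$ is smaller than any power of $h$. It follows that
$$
\Theta\ge(1-o(1))N\|\mathcal D\|^2>0,
$$
and Lemma 3 gives stability.

For (c), Lemma 4 gives $\tau(U_0)=\tau(1+o(1))$ and $\gamma(U_0)=o(\tau)$. The eigenfunctions change by $O(\tau^{1/2})$, so (H1) and (H2) hold. Apply Lemma 4 with $U=U_0+s|u|^2$. Using (17) and $\beta>3/4$, we find
$$
\Theta=-\tau^{1/2}\Big(\int b_h\kappa\Big)^2+O(\tau^{1+2\beta})\le-c\,\tau^{5/2}h^3 .
$$
Since $N\|\mathcal D\|^2=O(\tau^{1+2\beta})$, Lemma 3 gives instability. ∎

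## IV. Conclusion

We have proved that, for weak tunneling, the small stationary states of the four-well NLS equation form twelve real branches and one vortex branch. We have also determined their spectral stability. The list agrees with the numerical one of Ref. [5], but its completeness does not follow from the four-mode system. It rests on the positive pair-tunneling integral in Lemma 2, which both breaks up the circle of asymmetric vortices and prevents new branches from growing out of it.

The stability of the real branches is the same for all potentials in our class, while that of the vortex is not. In the harmonic trap with an optical lattice the vortex is stable. A central dimple (for repulsion) or barrier (for attraction) of exponentially small size destabilizes it.

The results are asymptotic in $h$, and we give no explicit bound on $h$. They therefore do not certify the particular parameter values of Ref. [5]. They cover any fixed range of $\lambda$, and the stability statements exclude small neighborhoods of the thresholds. Natural next problems are the regime in which $\lambda$ grows as $h\to0$, the nonlinear stability of the vortex, and arrays of nine or sixteen wells.
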